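\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\Om{\Omega}
\def\lb{\lambda}
\def\eps{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\title{The Disk Minimizes the Second and Third Dirichlet Eigenvalues
among All Sets with a Rotational Symmetry of Order at Least Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The disk is conjectured to solve the shape optimization problem
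$$\min\big\{\lb_3(\Om)\ :\ \Om\subset\R^2,\ \Om\hbox{ quasi-open},\ |\Om|\le m\big\}$$
for the third eigenvalue of the Dirichlet Laplacian. We prove that it is the only
minimizer of $\lb_3$, and also of $\lb_2$, among the sets which are invariant under a
rotation of order $n\ge4$. Nothing else is assumed: the competitors may be irregular,
unbounded or disconnected, and may have any number of holes. The proof rests on a new
isoperimetric inequality on a flat cone, involving two weighted perimeters and two
weighted areas, and on a level set argument which follows both areas at the same time.
\end{abstract}

\section{Introduction}\label{sintro}

The model problem of spectral optimization is
\be\label{minpb}
\min\big\{\lb_k(\Om)\ :\ \Om\in\A,\ |\Om|\le m\big\},
\ee
where $\lb_k(\Om)$ is the $k$-th eigenvalue of the Dirichlet Laplacian and $\A$ is a class
of quasi-open sets. The existence theory is well developed. Solutions exist for subsets of a
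bounded box \cite{budm93} and, for every $k$, in the whole space \cite{buc12,mapr13}. The
case of the sets containing a prescribed set $D$ was studied by Bucur, Buttazzo and
Velichkov in \cite{bbv}, which is our starting point.

Much less is known about what the solutions are. In the plane, with no constraint other than
the area, they have been identified only for $k=1$ (a disk, by the Faber--Krahn inequality)
and $k=2$ (two equal disks, by the Krahn--Szeg\H o inequality). For $k=3$ the disk is
expected to be optimal, that is
\be\label{conj}
\lb_3(\Om)\,|\Om|\ \ge\ \pi j_{1,1}^2=46.12\ldots,
\ee
where $j_{p,i}$ is the $i$-th positive zero of the Bessel function $J_p$. This conjecture
appears in the lists of open problems in \cite{hen06} and \cite[Open Problem 11.4]{anou17},
and is supported by the computations in \cite{oud04,anfr12}. Henrot \cite{hen06} also
conjectured the stronger statement that the disk minimizes $\lb_2+\lb_3$.

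Wolf and Keller \cite{woke94} showed that a minimizer of $\lb_3$ is connected and that the
disk is a local minimizer. Dai and Zhao \cite{dazh26} recently proved quantitative local
minimality under $C^{2,\alpha}$ perturbations, and Baur \cite{baur26} studied the local
problem for sums of eigenvalues. Far from the disk, the Krahn--Szeg\H o inequality gives the
lower bound $36.33\ldots$ in \eqref{conj}, and the theorem of Tang and Wang \cite{tawa26} on
P\'olya's conjecture gives $12\pi=37.69\ldots$ for bounded simply connected domains. The sets
produced by the existence theorems are, however, not known to be simply connected. For this
reason we look for arguments which make no assumption on the topology.

In this paper we prove \eqref{conj}, with the sharp constant, for all the sets having enough
rotational symmetry. Let $R_n$ be the rotation of angle $2\pi/n$ about the origin. A
quasi-open set $\Om$ is called {\it $n$-symmetric} if $R_n\Om=\Om$ up to a set of zero
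capacity.

\begin{teo}\label{main}
Let $n\ge4$ and let $\Om\subset\R^2$ be an $n$-symmetric quasi-open set with
$0<|\Om|<\infty$. Then
\be\label{mainineq}
\lb_3(\Om)\ \ge\ \lb_2(\Om)\ \ge\ \frac{\pi j_{1,1}^2}{|\Om|}\,.
\ee
The last inequality is an equality if and only if $\Om$ is a disk centered at the origin, up
to a set of zero capacity.
\end{teo}

Thus both conjectures hold for these sets. We do not prove them in general: the sets with no
rotational symmetry, or with a symmetry of order $2$ or $3$ only, are not covered. For
$\lb_2$ some restriction on $n$ is needed, as two equal disks show for $n=2$.

Rotational symmetry has long been used to obtain sharp {\it upper} bounds for higher
eigenvalues, see Hersch \cite{her65} and Ashbaugh and Benguria \cite{asbe93}. There it serves
to make trial functions orthogonal. Our lower bound uses it differently, in three steps.

\medskip{\it Removing the phase.} We replace a complex equivariant eigenfunction by its
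modulus. This produces the potential $|x|^{-2}$, at the price of a part of the angular
energy. The tool is an inequality of Exner, Harrell and Loss \cite{ehl99}; its use for this
purpose is due to Bonheure, Dolbeault, Esteban, Laptev and Loss \cite{bdell20}. We then divide
by $|x|$, in the spirit of Payne and Weinberger \cite{pawe60}, and obtain a weighted scalar
problem on a flat cone.

\medskip{\it An isoperimetric inequality with two weights.} The symmetrization suited to this
scalar problem preserves the polar moment $\int_\Om|x|^2\,dx$ and not the area. Since the disk
has the {\it least} polar moment for a given area, the resulting bound does not imply
\eqref{mainineq}. We prove instead an inequality involving both quantities
(Proposition~\ref{iso}). It builds on the classical isoperimetric inequality on cones
\cite{ban80}; inequalities on sectors with power weights are studied in \cite{dhht12}.

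\medskip{\it Following two distribution functions.} We integrate this inequality along the
level sets, with a multiplier that solves a Riccati equation. Multipliers taken from the radial
solution go back to Bossel \cite{bos86} and Daners \cite{dan06}. The new point is that ours
depends on two measures of the level set (Proposition~\ref{scalar}).

\section{Notations and preliminaries}\label{sprel}

For capacity and quasi-open sets we refer to \cite{bbv,hepi18}. Sobolev functions are
identified with their quasi-continuous representatives, and $H^1_0(\Om)$ is the space of the
$u\in H^1(\R^2)$ which vanish quasi-everywhere (q.e.) outside $\Om$. For open sets this is the
closure of $C_c^\infty(\Om)$. Polar coordinates are denoted by $(r,\theta)$, and we put
$j=j_{1,1}$.

A function $u$ is {\it invariant} if $u\circ R_n=u$. It is {\it twisted} if
$u\circ R_n=\zeta u$ for some $\zeta\in\C$ with $\zeta^n=1$ and $\zeta\ne1$. If $\Om$ is
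$n$-symmetric, the unitary operator $u\mapsto u\circ R_n$ commutes with the Dirichlet
Laplacian of $\Om$. So, if $|\Om|<\infty$, there is an orthonormal basis of eigenfunctions,
each of which is invariant or twisted.

\begin{oss}\label{outer}
Let $\Om$ be $n$-symmetric with finite measure, and let $\eps>0$. Take an open set
$O'\supset\Om$ with $|O'|\le|\Om|+\eps$. Then $O=\bigcap_iR_n^iO'$ is open, satisfies
$R_nO=O$ and $|O|\le|\Om|+\eps$, and $H^1_0(\Om)\subset H^1_0(O)$.
\end{oss}

The next lemma is the consequence of \cite{ehl99} that we need (compare \cite{bdell20}). We
include the short proof. The mean over $\theta\in(0,2\pi)$ is denoted by $\av{\cdot}$.

\begin{lemma}\label{circle}
Let $U\in H^1(\R/2\pi\Z;\C)$ satisfy $U(\theta+2\pi/n)=\zeta U(\theta)$ with $\zeta\ne1$, and
let $\rho=|U|$. Then
$$\av{|U'|^2}\ \ge\ \Big(1-\frac4{n^2}\Big)\av{\rho'^2}+\av{\rho^2}.$$
\end{lemma}

\begin{proof}
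The function $\rho$ has period $2\pi/n$. If it has a zero, Wirtinger's inequality on intervals
of length $2\pi/n$ gives $\av{\rho'^2}\ge\frac{n^2}4\av{\rho^2}$, and we conclude since
$|U'|\ge|\rho'|$.

Otherwise write $U=\rho e^{i\psi}$. Then $\av{\psi'}$ is an integer, which is not zero because
$\zeta\ne1$. Setting $c=1/\av{\rho^{-2}}$, the Cauchy--Schwarz inequality gives
$$\av{|U'|^2}=\av{\rho'^2}+\av{\rho^2\psi'^2}\ge\av{\rho'^2}+c.$$
Let $W=\rho e^{i\chi}$ with $\chi'=\frac n2c\rho^{-2}$. Then $W(\theta+2\pi/n)=-W(\theta)$, so
all the frequencies of $W$ are odd multiples of $n/2$. Hence
$$\av{\rho'^2}+\frac{n^2}4\,c=\av{|W'|^2}\ge\frac{n^2}4\av{\rho^2}.$$
The two inequalities together give the claim.
\end{proof}

For $0<\alpha\le2\pi$ let $\K_\alpha$ be the flat cone of total angle $\alpha$. It has
coordinates $y\ge0$, $\phi\in\R/\alpha\Z$, metric $dy^2+y^2d\phi^2$, and tip $\{y=0\}$. We call
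a set $E\subset\K_\alpha$ {\it regular} if it is nonempty, open and bounded, with a smooth
boundary that avoids the tip. The following facts are classical (see \cite{ban80}).

\begin{lemma}\label{cone}
Let a smooth simple closed curve in $\K_\alpha$, avoiding the tip, have length $L$ and enclose
the area $A$.
\begin{enumerate}[(i)]
\item If it does not surround the tip, then $L^2\ge4\pi A$.
\item If it surrounds the tip and has distance $\eta$ from it, then $L^2\ge2\alpha A$ and
$(L+2\eta)^2\ge4\pi A$.
\end{enumerate}
In particular, the perimeter $L$ and the area $A$ of a regular set satisfy $L^2\ge2\alpha A$.
\end{lemma}

\begin{proof}
Parametrize the curve by arc length, with positive orientation, and develop it into the plane
by $\gamma=ye^{i\phi}$. By Stokes' formula, $2A=\int_0^L{\rm Im}(\bar\gamma\gamma')\,ds$. We
have $\gamma(s+L)=e^{i\beta}\gamma(s)$, where $\beta=2\pi$ in case (i) and $\beta=\alpha$ in
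case (ii). Write $\gamma=\sum c_\xi e^{i\xi s/L}$ with $\xi\in\beta+2\pi\Z$. None of these
$\xi$ lies in $(0,\beta)$, so
$$L^2=\sum\xi^2|c_\xi|^2\ge\beta\sum\xi|c_\xi|^2=2\beta A.$$
In case (ii), start from a point nearest to the tip and join $\gamma(0)$ and $\gamma(L)$ to the
origin by segments. We get a closed plane curve of length $L+2\eta$ and signed area $A$, to
which the same computation applies with $\beta=2\pi$. The last assertion follows by summing
over the outermost boundary curves.
\end{proof}

\section{An isoperimetric inequality with two weights}\label{siso}

From now on we work on $\K=\K_\omega$, where
\be\label{consts}
\omega=\frac{40}{11},\qquad\nu=\frac{4\pi}\omega=\frac{11\pi}{10},\qquad\nu^2=11.94\ldots<12.
\ee
Let $d\sigma=\omega^{-1}dy\,d\phi$, so that the area element of $\K$ is $\omega y\,d\sigma$.
For a regular set $E\subset\K$ we define
$$a=\sigma(E),\qquad\mu=2\int_Ey\,d\sigma,\qquad
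P=\frac1\omega\int_{\partial E}ds,\qquad Q=\frac1\omega\int_{\partial E}\sqrt y\,ds.$$
For $E=\{y<t\}$ these numbers are $t$, $t^2$, $t$ and $t^{3/2}$. In the application $y=r^2$,
and $a$ and $\mu$ are the normalized area and polar moment of a planar set.

\begin{prop}\label{iso}
Every regular set $E\subset\K$ satisfies
\be\label{isoineq}
\frac{P^2}\mu\ge1,\qquad\qquad\frac{P^2}\mu+\frac{2aQ^2}{\mu^2}\ge3.
\ee
Both are equalities for the sets $\{y<t\}$. The second is strict for the rings
$\{t_0<y<t_1\}$ with $t_0>0$.
\end{prop}

\begin{oss}
The two terms in the second inequality cannot be treated separately. For a small geodesic disk
far from the tip, $aQ^2/\mu^2$ is close to $\nu/4<1$.
\end{oss}

\begin{proof}
The first inequality is Lemma~\ref{cone} on $\K$. For a ring, with $\tau=t_0/t_1$, we have
$$\frac{P^2}\mu+\frac{2aQ^2}{\mu^2}>\frac{1+\tau}{1-\tau}+\frac2{(1-\tau)(1+\tau)^2}
\ge\frac{1+\tau+2(1-2\tau)}{1-\tau}=3.$$
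We now prove the second inequality for a general $E$. By scaling we may assume $\mu=1$.

\medskip{\it Step 1. Reduction to a family of linear inequalities.} Let
$M=3\int_Ey^2\,d\sigma$. The map $(y,\phi)\mapsto(\frac23y^{3/2},\frac32\phi)$ sends $\K$ onto
$\K_{3\omega/2}$ and multiplies the length element by $\sqrt y$. The image of $E$ has
perimeter $\omega Q$ and area $\omega M/3$. Since $3\omega/2<2\pi$, Lemma~\ref{cone} gives
$Q^2\ge M$.

Put $\delta=(P^2-1)/2\ge0$. It is then enough to show that $aM\ge1-\delta$. We shall prove that
\be\label{linear}
F(R):=\frac MR-2+aR\ \ge\ -\delta\qquad\hbox{for every }R>0.
\ee
This suffices: the choice $R=\sqrt{M/a}$ gives $\sqrt{aM}\ge1-\delta/2$, and hence
$aM\ge2\sqrt{aM}-1\ge1-\delta$.

Let $\kappa_0=2-\sqrt3=0.2679\ldots$. For $0\le\kappa\le\kappa_0$ we have
\be\label{psi}
R\big(F(R)+\kappa\big)=\int_E\psi_\kappa(y)\,d\sigma,\qquad
\psi_\kappa(y)=3y^2-(4-2\kappa)Ry+R^2 .
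\ee
Since $\psi_{\kappa_0}=(\sqrt3y-R)^2$, we always have $F(R)\ge-\kappa_0$. So we may assume that
$\delta<\kappa_0$, which implies $P<1.24$.

\medskip{\it Step 2. Filling the holes.} Let $\hat E$ be the union of the regions enclosed by
the outermost boundary curves of $E$, and let $H=\hat E\setminus\overline E$. Denote by
$\omega\hat P$ and $\omega h$ the perimeters of $\hat E$ and $H$, so that $P=\hat P+h$. By
Stokes' formula,
$$\sigma(H)=\frac1\omega\int_{\partial H}y\,d\phi\le h.$$
At most one of the outermost curves surrounds the tip. Let $\eta$ be its distance from the tip,
and let $\eta=0$ if there is no such curve. Then $\{y<\eta\}\subset\hat E$.

The area of $\hat E$ is at least $\omega/2$. Summing the inequalities of Lemma~\ref{cone} over
the outermost curves, we get $\hat P\ge1$ and $\omega\hat P+2\eta\ge\sqrt{2\pi\omega}$. As
$2/\omega=0.55$ and $\sqrt{2\pi/\omega}>1.314$, this yields
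\be\label{Plow}
P\ge1+h,\qquad\qquad P\ge1.314-0.55\,\eta+h.
\ee
In particular,
\be\label{hsmall}
h<0.24,\qquad\qquad\delta\ge h+\frac{h^2}2.
\ee
On $[0,R/3]$ we have $0\le\psi_\kappa\le R^2$. Moreover $\sigma(\{y<\eta\}\setminus E)\le h$.
So \eqref{psi} implies
\be\label{master}
R\big(F(R)+\kappa\big)\ \ge\ \int_0^z\psi_\kappa\,dy-R^2h-\int_0^\infty\psi_\kappa^-\,dy,
\qquad z=\min\{\eta,R/3\},
\ee
where $\psi_\kappa^-$ is the negative part of $\psi_\kappa$.

\medskip{\it Step 3. Proof of \eqref{linear} for $R\le3\eta$.} Here $z=R/3$. With
$x=4\kappa-\kappa^2\in[0,1]$, a direct computation gives
$$\int_0^{R/3}\psi_\kappa\,dy=\Big(\frac4{27}+\frac\kappa9\Big)R^3,\qquad
\int_0^\infty\psi_\kappa^-\,dy=\frac4{27}(1-x)^{3/2}R^3 .$$
Since $(1-x)^{3/2}\le(1-x)(1-\frac x2)\le1-6\kappa+\frac{19}2\kappa^2$, inequality
\eqref{master} becomes
$$F(R)\ge\Big(\kappa-\frac{38}{27}\kappa^2\Big)R^2-\kappa-Rh.$$
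Take $\kappa=h/2$. By \eqref{hsmall}, and since $19/27<0.704$,
$$F(R)+\delta\ \ge\ \frac h2\Big[(R-1)^2+h\,(1-0.704\,R^2)\Big].$$
The bracket is affine in $h$ and nonnegative for $h=0$. For $h=0.24$ it is at least
$0.83R^2-2R+1.24$, which is positive because $0.83\cdot1.24>1$. So it is nonnegative for all
$h\in[0,0.24]$, and \eqref{linear} holds.

\medskip{\it Step 4. Proof of \eqref{linear} for $R>3\eta$.} Here $z=\eta$. We take
$\kappa=\kappa_0$, so that $\psi_\kappa^-=0$ and
$$\int_0^\eta\psi_{\kappa_0}\,dy=\eta(R-\eta)^2+\kappa_0R\eta^2\ge\frac49\,\eta R^2.$$
Put $e=\max\{\frac49\eta-h,0\}$. Then $0\le e\le\frac49\eta$ and $h\ge\frac49\eta-e$. From
\eqref{master} and from $F(R)\ge-\kappa_0$ we get $F(R)+\kappa_0\ge Re\ge3\eta e$. It remains
to check that
\be\label{last}
\delta+3\eta e\ge\kappa_0 .
\ee
If $\eta\ge0.65$, then $\delta+3\eta e\ge h+e\ge\frac49\eta>0.28$.

If $\eta<0.65$, we use the second inequality in \eqref{Plow}, which gives
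$P\ge1.314-0.106\,\eta-e$. Since $(P-1.2)^2\ge0$ we have $\delta\ge1.2P-1.22$, and therefore
$$\delta+3\eta e\ \ge\ 0.3568-0.1272\,\eta+(3\eta-1.2)\,e.$$
For $0.4\le\eta<0.65$ the right-hand side is at least $0.3568-0.1272\cdot0.65>0.274$. For
$\eta<0.4$ we use $e\le\frac49\eta$ to bound it from below by
$$0.3568-0.661\,\eta+\frac43\eta^2\ \ge\ 0.3568-\frac3{16}(0.661)^2>0.274.$$
In all cases \eqref{last} holds, and the proof is complete.
\end{proof}

\section{Optimality of the disk}\label{sopt}

\subsection{A Faber--Krahn inequality on the cone}

In the following inequality the norm is taken with the weight $y$, while the size of the
support is measured without it.

\begin{prop}\label{scalar}
Let $g\ge0$, $g\not\equiv0$, be a smooth function on $\K$ whose support is compact and does
not contain the tip. Then
\be\label{scalarineq}
4\int_\K y^2|\nabla g|^2\,d\sigma\ \ge\ \frac{j^2}{\sigma(\{g>0\})}\int_\K y\,g^2\,d\sigma .
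\ee
\end{prop}

\begin{proof}
Let $a_0=\sigma(\{g>0\})$ and $\lb=j^2/a_0$. For $0\le a<a_0$ we put $x=\sqrt{\lb a}$ and
$$b(a)=\frac{2\lb}x\,\frac{J_2(x)}{J_1(x)}=4\lb\sum_{i\ge1}\frac1{j_{1,i}^2-\lb a},\qquad
B(a)=b(a)-\frac\lb2 .$$
The series is the Mittag-Leffler expansion of $J_2/J_1$ (see \cite[Section 15.41]{wat44}). It
shows that $B$ is increasing and convex. Since $J_2/J_1\sim x/4$ at the origin, $B(0)=0$.
Hence
\be\label{convex}
B'(a)\ge\frac{B(a)}a>0\qquad\hbox{for }0<a<a_0.
\ee
The quotient $q=J_2/J_1$ satisfies $q'=1-3q/x+q^2$. It follows that
$4B'=\lb^2x^{-2}(1-4q/x+q^2)$ and $8B/a=\lb^2x^{-2}(16q/x-4)/4\cdot4$, where the chain rule is
used in the form $\frac d{da}=\frac\lb{2x}\frac d{dx}$; more precisely,
$$B'=\frac{\lb^2}{x^2}\Big(1-\frac{4q}x+q^2\Big),\qquad
\frac{2B}a=\frac{\lb^2}{x^2}\Big(\frac{4q}x-1\Big).$$
Adding these two displayed identities we obtain the Riccati equation
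\be\label{riccati}
B'+\frac{2B}a=\frac{b^2}4 .
\ee

For $t>0$ let $a(t)$ and $\mu(t)$ be the two measures of $E_t=\{g>t\}$; note that $a(t)<a_0$.
Below, $b$, $B$ and $B'$ are evaluated at $a(t)$, and integrals in $t$ are over $(0,\max g)$.
By Sard's theorem the regular values of $g$ form an open subset of full measure of this
interval. For such $t$ the set $E_t$ is regular, with perimeters $P(t)$ and $Q(t)$, and by the
co-area formula
$$-a'(t)=\frac1\omega\int_{\partial E_t}\frac{ds}{y|\nabla g|},\qquad
-\mu'(t)=\frac1\omega\int_{\partial E_t}\frac{2\,ds}{|\nabla g|}.$$
The function $W(t)=\mu(t)B(a(t))$ is nonnegative and nonincreasing. At a regular value, the
arithmetic-geometric mean inequality and then Minkowski's inequality give
\begin{align*}
\frac1\omega\int_{\partial E_t}4y|\nabla g|\,ds-t^2W'(t)
&=\frac1\omega\int_{\partial E_t}\Big(4y|\nabla g|
 +t^2\,\frac{\mu B'+2By}{y|\nabla g|}\Big)ds\\
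&\ge\frac{4t}\omega\int_{\partial E_t}\sqrt{\mu B'+2By}\ ds
\ \ge\ 4t\sqrt{\mu B'P^2+2BQ^2}.
\end{align*}
By \eqref{convex}, Proposition~\ref{iso} and \eqref{riccati},
\be\label{key}
\frac{\mu B'P^2+2BQ^2}{\mu^2}
=\Big(B'-\frac Ba\Big)\frac{P^2}\mu+\frac Ba\Big(\frac{P^2}\mu+\frac{2aQ^2}{\mu^2}\Big)
\ge B'+\frac{2B}a=\frac{b^2}4 .
\ee
Since $2t\mu b=\lb t\mu+2tW$, we conclude that, for a.e. $t$,
\be\label{level}
\frac1\omega\int_{\partial E_t}4y|\nabla g|\,ds\ \ge\ \lb\,t\,\mu(t)+2tW(t)+t^2W'(t).
\ee

We integrate \eqref{level} in $t$. By the co-area formula the left-hand side gives
$4\int y^2|\nabla g|^2d\sigma$, and the first term on the right gives $\lb\int yg^2d\sigma$.
Moreover $W(t)\ge\int_t^{\max g}(-W')$, so Fubini's theorem yields
$\int2tW\,dt\ge\int t^2(-W')\,dt$. The last two terms thus have a nonnegative integral,
provided that $tW$ is integrable. To ensure this, we run the whole argument with an arbitrary
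$\lb\in(0,j^2/a_0)$ in place of $j^2/a_0$. Then $B$ is bounded on $[0,a_0]$, so $W$ is
bounded, and \eqref{scalarineq} follows on letting $\lb\uparrow j^2/a_0$.
\end{proof}

\begin{oss}\label{ring}
Let $0<y_0<y_1$, and let $g=g(y)$ be a positive solution of $-4(y^2g')'=\Lambda yg$ on
$(y_0,y_1)$, with $\Lambda>0$, vanishing at both ends. We claim that
$\Lambda>j^2/(y_1-y_0)$.

Since $y^2g'$ is strictly decreasing, every $t\in(0,\max g)$ is a regular value and $E_t$ is a
ring. So the proof above applies to $g$, extended by zero. As $g'\ne0$ at the ends, we have
$a_0-a(t)\ge ct$ for some $c>0$. Hence $tW$ is bounded even for $\lb=j^2/a_0$, and no limit is
needed. Finally \eqref{key} is strict for rings, which proves the claim.
\end{oss}

\subsection{Twisted functions}

\begin{prop}\label{twisted}
Let $n\ge4$ and let $U\in H^1(\R^2;\C)$ be twisted, with $0<|\{U\ne0\}|<\infty$. Then
$\rho=|U|$ satisfies
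\be\label{twistedineq}
\int_{\R^2}|\nabla U|^2\,dx\ \ge\ \frac{\pi j^2}{|\{U\ne0\}|}\int_{\R^2}\rho^2\,dx
+\frac{n^2-4-\nu^2}{n^2}\int_{\R^2}\frac{\rho_\theta^2}{r^2}\,dx,
\ee
and the last coefficient is positive.
\end{prop}

\begin{proof}
The positivity follows from \eqref{consts}. We apply Lemma~\ref{circle} on a.e. circle centered
at the origin, and use $|U_r|\ge|\rho_r|$, to get
\be\label{nophase}
\int_{\R^2}|\nabla U|^2\,dx\ge\int_{\R^2}\Big(\rho_r^2+\frac{n^2-4}{n^2}\,
\frac{\rho_\theta^2}{r^2}+\frac{\rho^2}{r^2}\Big)dx .
\ee
It is therefore enough to prove that
\be\label{planar}
\int_{\R^2}\Big(\rho_r^2+\frac{\nu^2}{n^2}\,\frac{\rho_\theta^2}{r^2}
+\frac{\rho^2}{r^2}\Big)dx\ \ge\ \frac{\pi j^2}{|\{\rho>0\}|}\int_{\R^2}\rho^2\,dx
\ee
for every invariant $\rho\ge0$ in $H^1(\R^2)$ with $\rho/r\in L^2$ and
$0<|\{\rho>0\}|<\infty$.

Since $\rho/r\in L^2$, radial cut-offs reduce us to the case in which $\rho$ has compact
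support in an open annulus $S=\{r_0<r<r_1\}$, with $r_0>0$. By Remark~\ref{outer},
$\rho\in H^1_0(O)$ for an invariant open set $O\subset S$ with $|O|\le|\{\rho>0\}|+\eps$. We
approximate $\rho$ by nonnegative functions in $C_c^\infty(O)$ and average them over the
rotations $R_n^i$. As $\eps$ is arbitrary, we may assume that $\rho$ is smooth, with compact
support away from the origin.

Now let $g=\rho/r$, $y=r^2$ and $\phi=n\omega\theta/(2\pi)$. Being invariant, $g$ is a function
on $\K$. For an invariant $f$ we have $\int_{\R^2}f\,dx=\pi\int_\K f\,d\sigma$. Since
$\nu\omega=4\pi$,
$$\rho_r^2+\frac{\rho^2}{r^2}=4y^2g_y^2+\frac1r\,\partial_r(r^2g^2),\qquad
\frac{\nu^2}{n^2}\,\frac{\rho_\theta^2}{r^2}=4g_\phi^2 .$$
So the left-hand side of \eqref{planar} equals $4\pi\int_\K y^2|\nabla g|^2d\sigma$. We also
have $\int\rho^2dx=\pi\int_\K yg^2d\sigma$ and $|\{\rho>0\}|=\pi\sigma(\{g>0\})$. Thus
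\eqref{planar} is exactly \eqref{scalarineq}.
\end{proof}

\subsection{Invariant functions}

The invariant part of the spectrum requires only a rough estimate, because
$$3j_{0,1}^2=17.34\ldots>14.68\ldots=j^2.$$

\begin{prop}\label{invariant}
Let $n\ge2$, and let $\Om$ be $n$-symmetric with $0<|\Om|<\infty$. The second eigenvalue $\lb$
of the Dirichlet Laplacian acting on invariant functions satisfies
$\lb|\Om|\ge3\pi j_{0,1}^2$.
\end{prop}

\begin{proof}
By Remark~\ref{outer} we may assume that $\Om$ is open and $R_n\Om=\Om$. Let $v_1\ge0$ and
$v_2$ be real orthogonal invariant eigenfunctions for the first two invariant eigenvalues. If
$v_2$ changes sign we consider the sets $\{v_2>0\}$ and $\{v_2<0\}$. Otherwise we consider
$\{v_1\ne0\}$ and $\{v_2\ne0\}$. In both cases these are disjoint invariant open subsets of
$\Om$. We pick a connected component of each, and call them $A_1$ and $A_2$. Then
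$\lb_1(A_i)\le\lb$, and by the Faber--Krahn inequality
$$|A_i|\ge s:=\pi j_{0,1}^2/\lb .$$
We have to show that $|\Om|\ge3s$. If some $A_i$ is not invariant, then $A_1$, $A_2$ and
$R_nA_i$ are disjoint and we are done.

Assume that both are invariant, labelled so that $\inf_{A_1}|x|\le\inf_{A_2}|x|$. Suppose by
contradiction that $|A_2|<2s$. We claim that every smooth invariant open set $E$ compactly
contained in $A_2$ satisfies
\be\label{double}
{\rm Per}(E)^2\ge8\pi|E|.
\ee
It is enough to check this when $E$ is the orbit of one of its components. If the orbit has
$p\ge2$ elements, then ${\rm Per}(E)^2\ge4\pi p|E|$.

If instead $E$ is connected, join a point $x\ne0$ of $E$ to $R_nx$ by a path in
$E\setminus\{0\}$. The rotated copies of this path form a closed curve $\gamma\subset E$. Its
winding number about the origin is congruent to $1$ modulo $n$, hence is not zero. So the
component of $\R^2\setminus\gamma$ containing the origin is bounded. Since
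${\rm dist}(0,\gamma)>\inf_{A_2}|x|\ge\inf_{A_1}|x|$, this component meets $A_1$, and therefore
contains it. Thus $A_1$ lies in a hole of $E$. As $|A_1|\ge s\ge|E|/2$, we obtain
$${\rm Per}(E)\ge\sqrt{4\pi|E|}+\sqrt{4\pi|A_1|}\ge\sqrt{8\pi|E|},$$
which proves \eqref{double}.

Let $w\in C_c^\infty(A_2)$ be nonnegative and invariant, with Schwarz rearrangement $w^*$.
Using \eqref{double} in place of the isoperimetric inequality in the co-area proof of the
P\'olya--Szeg\H o inequality, we get
$$\int|\nabla w|^2\,dx\ge2\int|\nabla w^*|^2\,dx\ge\frac{2\pi j_{0,1}^2}{|A_2|}\int w^2\,dx.$$
The first eigenfunction of $A_2$ is invariant, so it is a limit of such functions $w$. Hence
$\lb\ge2\pi j_{0,1}^2/|A_2|$, that is $|A_2|\ge2s$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\Lambda=\pi j^2/|\Om|$. By Proposition~\ref{twisted}, every twisted eigenfunction has
eigenvalue at least $\Lambda$. By Proposition~\ref{invariant}, the invariant functions
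contribute at most one eigenvalue, counted with multiplicity, to the interval $(0,\Lambda]$.
This proves \eqref{mainineq}. For a disk, $\lb_2=\lb_3=\Lambda$.

Assume now that $\lb_2(\Om)=\Lambda$. Then there is a twisted eigenfunction $U$ with eigenvalue
$\Lambda$. By \eqref{twistedineq}, the function $\rho=|U|$ is radial and
$|\{\rho>0\}|=|\Om|$. In particular $\rho$ is continuous for $r>0$. By \eqref{nophase}, the
twisted function $V=\rho e^{i\theta}$ has Rayleigh quotient at most $\Lambda$.

Apart from the origin, $\{\rho>0\}$ is a union of disjoint open annuli $S_i$. By
Proposition~\ref{twisted}, the restriction of $V$ to $S_i$ has Rayleigh quotient at least
$\pi j^2/|S_i|$. So there is only one annulus $S=\{r_0<r<r_1\}$, and $|S|=|\Om|$. Moreover $V$
minimizes the Rayleigh quotient among the functions $f(r)e^{i\theta}$ in $H^1_0(S)$. Hence
$g=\rho/r$ solves $-4(y^2g')'=\Lambda yg$ on $(r_0^2,r_1^2)$, where
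$\Lambda=j^2/(r_1^2-r_0^2)$. Remark~\ref{ring} now forces $r_0=0$.

Consequently $\Om$ contains, up to a set of zero capacity, the centered disk $\mathbb D$ of the
same area. Every function of $H^1_0(\Om)$ then vanishes a.e. outside $\mathbb D$, and so belongs
to $H^1_0(\mathbb D)$. Since $\Om$ is q.e. the positivity set of a function in $H^1_0(\Om)$, we
conclude that $\Om=\mathbb D$ up to a set of zero capacity.\qed

\medskip
Together with the Faber--Krahn inequality, Theorem~\ref{main} identifies the solution of the
following symmetric version of the problem of \cite{bbv}. The choice $D=\emptyset$ is allowed.

\begin{cor}\label{corint}
Let $n\ge4$, let $\mathbb D$ be the centered disk of area $m$, and let $D\subset\mathbb D$. Let
$\Phi:(0,\infty)^3\to\R$ be nondecreasing in each variable and strictly increasing in at least
one of them. Then, up to sets of zero capacity, $\mathbb D$ is the only solution of
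$$\min\Big\{\Phi\big(\lb_1(\Om),\lb_2(\Om),\lb_3(\Om)\big)\ :\ D\subset\Om,\
\Om\hbox{ is $n$-symmetric},\ 0<|\Om|\le m\Big\}.$$
This applies in particular to $\lb_2$, $\lb_3$, $\lb_2+\lb_3$ and $\lb_1+\lb_2+\lb_3$.
\end{cor}

\section{Open problems and complements}\label{sopen}

\begin{enumerate}
\item Does Theorem~\ref{main} hold for $n=3$? Proposition~\ref{invariant} covers this case, but
Lemma~\ref{circle} loses too much. For $n=3$ the right-hand side of \eqref{nophase} has the
angular coefficient $5/9$. Testing it on three small suitable ellipses far from the origin
gives the constant $\sqrt5\,\pi j_{0,1}^2=40.6\ldots$, which is less than $\pi j^2$. A proof
has to keep more of the energy of the phase.

\item The conjecture \eqref{conj} remains open in general. By Theorem~\ref{main}, a
counterexample cannot have a rotational symmetry of order four or more. It would be enough to
show that one minimizer of $\lb_3$ has such a symmetry; no information on its regularity or on
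its holes would be needed.

\item In $\R^d$ the ball is conjectured to minimize $\lb_{d+1}$ (see \cite{anou17}). Is this
true among the sets with the symmetries of the cube? Our proofs of Lemma~\ref{circle} and of
Proposition~\ref{iso} are two-dimensional.

\item What are the solutions of the problem in Corollary~\ref{corint} when the internal
constraint $D$ is $n$-symmetric but is not contained in $\mathbb D$?
\end{enumerate}

\medskip\noindent{\small{\bf Correction.} In the proof of Proposition~\ref{scalar}, the inline
expression for $4B'$ after \eqref{convex} lacks a factor $4$ on its right-hand side. The two
displayed identities for $B'$ and $2B/a$ which follow it are correct, and only these are used.}

\end{document}
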